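\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Regular Expressions for Automata over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State elimination converts an $n$-state automaton over $k$ letters into a regular expression of length $k4^n$. We show that the base $4$ can be lowered for every fixed alphabet, even for nondeterministic automata; over two letters, length $O(3.94^n)$ suffices. We also show that no base below $4$ works for all fixed alphabets, and we determine how quickly $4$ is approached. The worst-case length is $(4-2^{-k+O(\log k)})^n$ for nondeterministic automata and $(4-k^{-1+o(1)})^n$ for deterministic ones.
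\end{abstract}

\section{Introduction}

How long must a regular expression be in order to specify the language of an $n$-state automaton? Our expressions are built with union, concatenation and Kleene star, and their \emph{length} is the number of occurrences of letters.

Sharp lower bounds on this length are rare, and most concern finite languages. Molina Lovett and Shallit~\cite{MS} found the shortest expression for the permutations of an alphabet, replacing the base $2$ in a bound of Ellul et al.~\cite{EKSW} by the correct base $4$. Cseresnyes and Seiwert~\cite{CS} treated other finite languages using arithmetic formulas. Finite languages cannot answer our question, however, because they have expressions of length $n^{O(\log n)}$ over a fixed alphabet~\cite{EKSW}.

The general upper bound goes back to McNaughton and Yamada~\cite{MY}. Add a new initial state and a new final state, attached by $\epsilon$-transitions, and remove the old states one at a time. When $r$ is removed, the expression $E_{pq}$ on the transition from $p$ to $q$ becomes
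\begin{equation}
 E_{pq}+E_{pr}E_{rr}^*E_{rq}. \label{eq:elim}
\end{equation}
Each removal at most quadruples the longest expression, so over $k$ letters the result has length at most $k4^n$.

Ehrenfeucht and Zeiger~\cite{EZ} proved a lower bound of $2^{n-1}$, using $n^2$ letters. For fixed alphabets, Gelade and Neven~\cite{GN} obtained a bound of the form $2^{n^{\Omega(1)}}$, and Gruber and Holzer~\cite{GH1} obtained $2^{\Omega(n)}$ from expanders. In the other direction, Gruber and Holzer~\cite{GH2} converted binary deterministic automata (DFAs) into expressions of length $O(1.742^n)$, and Edwards and Farr~\cite{EF} reduced this to $O(1.682^n)$. These upper bounds use the fact that a DFA over a fixed alphabet has $O(n)$ transitions. A binary nondeterministic automaton (NFA) may have $2n^2$ transitions, and we know of no earlier bound for NFAs with a base below $4$. See~\cite{GH3} for a survey.

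Write $f_k(n)$ for the maximum, over all $n$-state NFAs with $k$ letters, of the length of a shortest equivalent regular expression. Write $g_k(n)$ for the same maximum over DFAs. We prove the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge2$ and all sufficiently large $n$,
\begin{align*}
 4^{(1-Ck^{5/2}/2^k)n} &\le f_k(n)\le 4^{(1-1/(6k^22^k))n},\\
 4^{(1-9(\ln k)^2/k)n} &\le g_k(n)\le 4^{(1-(\ln k)/(4k))n}.
\end{align*}
\end{theorem}

Thus the classical bound can be improved exponentially over every fixed alphabet. On the other hand, for each $\varepsilon>0$ there is a fixed alphabet over which DFAs require length $(4-\varepsilon)^n$. This exceeds the bound that Ehrenfeucht and Zeiger obtained with a growing alphabet. The number of letters needed to reach base $4-\varepsilon$ is $(1/\varepsilon)^{1+o(1)}$ for DFAs, but only $(1+o(1))\log_2(1/\varepsilon)$ for NFAs. In particular, for every large fixed $k$, converting NFAs is exponentially more costly than converting DFAs.

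The theorem does not identify the base for any individual $k$, and its lower bounds are informative only when $k$ is large.

\section{Rerouting}\label{sec:upper}

Both upper bounds come from a set of states that can be removed cheaply all at once. Throughout the paper, paths may repeat vertices.

\begin{lemma}\label{lem:block}
Let $W$ be a set of states of an $n$-state NFA over $k$ letters. For $p,q\in W$, let $E(p,q)$ be an expression of length at most $b$, all of whose words label paths from $p$ to $q$. Suppose that every accepted word has an accepting path in which each maximal subpath inside $W$, say from $p$ to $q$, has its label in $E(p,q)$. Then the NFA has an equivalent expression of length $O(n^2(b+k))\,4^{n-|W|}$.
\end{lemma}
\begin{proof}
Add the new initial and final states, and let $\Sigma_{pq}$ be the sum of the labels of the transitions from $p$ to $q$. Delete $W$, and join each pair $p,q$ of remaining states by
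$$\Sigma_{pq}+\sum_{p',q'\in W}\Sigma_{pp'}E(p',q')\Sigma_{q'q}.$$
By hypothesis the language is unchanged. Now apply \eqref{eq:elim} to the other $n-|W|$ old states.
\end{proof}

In a dense NFA, every large set of states may contain many cycles. But there are only $k^\ell$ words of length $\ell$, so most of these cycles can be replaced by others with the same label. We choose $W$ so that a replacement leaving $W$ is always available. Loops need separate attention, and they are the source of the factor $2^k$.

\begin{theorem}\label{thm:nfa-upper}
Let $\delta_k=1/(2^{k+1}k(2k+1))$. Then $f_k(n)\le k\,n^{O(\log n)}\,4^{(1-\delta_k)n}$. In particular, $f_2(n)=O(3.94^n)$.
\end{theorem}
\begin{proof}
Classify the states by the set of letters on which they have a loop. Some class $U$, with set of loop letters $B$, contains at least $n/2^k$ states.

Consider a state $q\in U$ and a word $w$ of length $\ell\ge2$. If $w$ labels a simple cycle that starts at $q$ and lies in $U$, fix one such cycle $Z(q,w)$. It has $\ell$ distinct states.

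Select each state of $U$ independently with probability $\rho=1/(k(2k+1))$. The expected number of fixed cycles all of whose states are selected is at most
$$|U|\sum_{\ell\ge2}(k\rho)^\ell=\frac{|U|}{2k(2k+1)}=\frac{\rho|U|}2.$$
Discard one state from each of these cycles. For some outcome, the remaining set $W\subseteq U$ has at least $\rho|U|/2\ge\delta_kn$ states. No cycle $Z(q,w)$ lies entirely in $W$.

Given an accepted word, choose an accepting path with as few positions in $W$ as possible. We claim that each subpath inside $W$ uses fewer than $|W|$ transitions that are not loops. Otherwise some state repeats after the loops are omitted. A closest repetition gives a simple cycle
$$q_0\xrightarrow{a_1}q_1\xrightarrow{a_2}\cdots\xrightarrow{a_\ell}q_0 \qquad(\ell\ge2)$$
in $W$, along which the path reads $a_1x_1a_2\cdots x_{\ell-1}a_\ell$ with all $x_i\in B^*$. Every state of $U$ has a loop on every letter of $B$, so the same word can be read along $Z(q_0,a_1\cdots a_\ell)$. This replacement decreases the number of positions in $W$, proving the claim.

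We describe these subpaths by the usual doubling construction. For distinct $p,q\in W$, put $E_0(p,p)=B^*$ and $E_0(p,q)=B^*\Sigma_{pq}B^*$. For all $p,q\in W$, put
$$E_{j+1}(p,q)=\sum_{r\in W}E_j(p,r)E_j(r,q).$$
Then $E_j(p,q)$ has length at most $3k(2n)^j$. It specifies the labels of the paths from $p$ to $q$ in $W$ with at most $2^j$ transitions that are not loops. Take $j=\lceil\log_2n\rceil$ and apply Lemma~\ref{lem:block}. For $k=2$ we have $\delta_2=1/80$ and $4^{79/80}<3.94$.
\end{proof}

For DFAs, sparsity gives a much larger saving.

\begin{proposition}\label{prop:dfa-upper}
If $0<\rho<1$ and $\rho<(1-\rho)^{k+1}$, then $g_k(n)\le n^{O(1)}4^{(1-\rho)n}$ for fixed $k$ and $\rho$.
\end{proposition}
\begin{proof}
Choose a set $A$ of $a=\lfloor\rho n\rfloor$ states uniformly at random. A given state and all its successors avoid $A$ with probability at least $(1-\rho)^{k+1}-o(1)$. So for large $n$ there are disjoint sets $A,B$ of size $a$ with no transition from $B$ to $A$.

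By \eqref{eq:elim}, the paths between two given states inside $A$, or inside $B$, have an expression of length at most $k4^a$. A path inside $A\cup B$ changes sides at most once. Hence Lemma~\ref{lem:block} applies with $W=A\cup B$ and $b=O(n^2k4^a)$, and gives length $n^{O(1)}4^{a}4^{n-2a}$.
\end{proof}

These results imply the upper bounds of Theorem~\ref{thm:main}. Indeed, $\delta_k>1/(6k^22^k)$. Also, $\rho=(\ln k)/(4k)$ satisfies $(1-\rho)^{k+1}\ge e^{-3\rho k}=k^{-3/4}>\rho$, so we may increase $\rho$ slightly to absorb the polynomial factor.

It remains to prove the lower bounds. Section~\ref{sec:opt} derives them from a lemma about a pursuit game, whose proof is postponed. Section~\ref{sec:analysis} develops the basic strategies for this game. Section~\ref{sec:tokens} contains the main counting argument, and Section~\ref{sec:revisited} uses it to prove the postponed lemma.

\section{Near-optimality}\label{sec:opt}

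Following Ehrenfeucht and Zeiger~\cite{EZ}, we attach states of the automaton to the two ends of every subexpression. Let $V$ be a finite set of \emph{labels}. A \emph{network} $F:s\to t$, with \emph{entry label} $s$ and \emph{exit label} $t$, is a term of one of the four kinds below. Its digraph, as in Thompson's construction~\cite{Th}, consists of the digraphs of its children, two new nodes $\inn(F)$ and $\out(F)$ labeled $s$ and $t$, and the arcs listed.
\begin{itemize}
\item A \emph{leaf}, with any labels $s,t$, has the arc $\inn(F)\to\out(F)$.
\item A \emph{sum} $F_1+F_2$, where $F_1,F_2:s\to t$, has the arcs $\inn(F)\to\inn(F_i)$ and $\out(F_i)\to\out(F)$ for $i=1,2$.
\item A \emph{product} $F_1F_2$, where $F_1:s\to z$ and $F_2:z\to t$, has the arcs $\inn(F)\to\inn(F_1)$, $\out(F_1)\to\inn(F_2)$ and $\out(F_2)\to\out(F)$.
\item An \emph{iteration} $G^+$, where $s=t$ and $G:s\to s$, has the arcs $\inn(F)\to\inn(G)$, $\out(G)\to\inn(G)$ and $\out(G)\to\out(F)$.
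\end{itemize}
Arcs other than those of leaves are called \emph{links}. The two ends of a link have the same label. A \emph{subnetwork} is an occurrence of a subterm.

Fix an integer $h\ge1$. For $T\subseteq V$, a \emph{$T$-schedule} is a nonempty sequence $A_1,\ldots,A_m$ of subsets of $T$ such that every $A_i$ and every $A_i\cap A_{i+1}$ has at least $h$ elements. A \emph{run} is a nonempty sequence of pairs $(z,i)$, where the \emph{time} $i$ lies in $\{1,\ldots,m\}$ and $z$ is a node with label in $A_i$. Each step of a run either follows an arc without changing the time, or increases the time by $1$ without changing the node.

We call $F$ \emph{hard for $T$} if every $T$-schedule admits a run in $F$ from its first time to its last. One can think of a run as an invisible robber, with cops occupying all nodes whose labels are outside $A_i$. This is a labeled variant of the game associated with directed pathwidth~\cite{Ba}. Pursuit games were earlier used to bound expression length in~\cite{GH1}.

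The following lemma is proved in Section~\ref{sec:revisited}.

\begin{lemma}\label{lem:key}
Let $|V|=N\ge2h+2$. A network that is hard for $V$ has at least
$$\frac{4^N}{2N}\left(\frac{h+2}{3eN}\right)^{h+2}$$
leaves.
\end{lemma}

Our automata are built on the following digraphs.

\begin{lemma}\label{lem:graph}
Let $K\ge3$, $m\ge1$ and $r=\lceil3m\ln K\rceil+2K^4$. There is a digraph $D$ on $N=Km$ vertices, colored with $K$ colors, such that
\begin{enumerate}
\item[(i)] every vertex has at most one out-neighbor and at most one in-neighbor of each color;
\item[(ii)] no two vertices have two common out-neighbors;
\item[(iii)] for any two sets $A,B$ of $r$ vertices, there is an arc from $A$ to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$ vertices of each color. For every ordered pair $(i,j)$ of colors, add the arcs of an independent uniformly random bijection from class $i$ to class $j$. Loops are allowed. This gives (i).

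Put $r_0=\lceil3m\ln K\rceil$. Suppose $A$ and $B$ have size $r_0$, with $a_i$ and $b_i$ vertices of color $i$. The probability that there is no arc from $A$ to $B$ is at most
$$\prod_{i,j}(1-b_j/m)^{a_i}\le e^{-r_0^2/m}\le K^{-3r_0}.$$
There are at most $(eN/r_0)^{2r_0}\le K^{2r_0}$ such pairs. So with probability greater than $1/2$, all of them are joined.

By (i), the four arcs of a violation of (ii) come from four different bijections. The expected number of violations is therefore at most $N^4/m^4=K^4$, and with probability at least $1/2$ there are at most $2K^4$. Choose an outcome in which both events occur, and delete one arc from each violation. Every set of $r$ vertices contains $r_0$ vertices that lost no outgoing arc, so (iii) holds.
\end{proof}

For the rest of this section, $V$ is the vertex set of $D$ and $h=4r$. Every $A\subseteq V$ with $|A|\ge h$ induces a subgraph with a strong component $\Gamma(A)$ of size at least $|A|-2r+2$. To see this, list $A$ component by component in topological order. By (iii) there is an arc from the last $r$ vertices to the first $r$, and all vertices listed between its ends belong to one component. This component contains more than half of $A$, so it is unique.

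If $A\subseteq A'$, then $\Gamma(A)$ has more than $2r$ vertices and must meet $\Gamma(A')$. Hence $\Gamma(A)\subseteq\Gamma(A')$. Fix a vertex $v_*\in\Gamma(V)$.

We say that a network \emph{shadows} $D$ if the following holds for every path $v_0v_1\cdots v_\ell$ in $D$ from $v_*$ to $v_*$. Some path in the network can be divided into consecutive nonempty blocks of nodes $P_0,\ldots,P_\ell$, such that every node of $P_i$ has a label $v_j$ with $|j-i|\le1$.

\begin{lemma}\label{lem:shadow}
A network that shadows $D$ is hard for $V$.
\end{lemma}
\begin{proof}
Let $A_1,\ldots,A_q$ be a schedule. Put $X_0=A_1$, $X_q=A_q$, and $X_j=A_j\cap A_{j+1}$ for $0<j<q$. In each $\Gamma(X_j)$, choose a path $x_jy_jz_j$ with two arcs. For $1\le j\le q$, join $z_{j-1}$ to $x_j$ inside $\Gamma(A_j)$. Extend the result to a path from $v_*$ to $v_*$ inside $\Gamma(V)$.

On a shadowing path, mark one node in the block of each of the chosen occurrences $y_0,\ldots,y_q$. All labels from mark $j-1$ to mark $j$, inclusive, belong to $A_j$. Traversing this stretch at time $j$ gives the required run.
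\end{proof}

\begin{theorem}\label{thm:lower}
Fix $K\ge2$. For all sufficiently large $n$, we have $g_K(n)\ge4^{(1-9(\ln K)^2/K)n}$. The same lower bound holds for $f_k(n)$ whenever $\binom{k-1}{\lfloor(k-1)/2\rfloor}\ge K$.
\end{theorem}
\begin{proof}
We may assume $9(\ln K)^2<K$. This forces $\ln K>3$, and so $24\ln K<K$. Take $D$ from Lemma~\ref{lem:graph} with $m=\lfloor(n-1)/K\rfloor$. We define two automata on $V$, each with $v_*$ as its only initial and final state. Dead states bring the number of states to $n$ and complete the DFA.

In the DFA, an arc from color $i$ to color $j$ reads the letter $j-i\bmod K$. By (i), the transitions within $V$ are deterministic both forwards and backwards. The \emph{code} of a path in $D$ is the word it reads.

In the NFA, every arc of $D$ reads the same letter $a$. Assign to the colors distinct $\lfloor(k-1)/2\rfloor$-element subsets of the other $k-1$ letters. Give each vertex $v$ a loop on every letter assigned to its color, and let $t(v)$ be a word listing these letters. Then $t(v)$ can be read exactly at the vertices with the same color as $v$. The \emph{code} of a path $v_0\cdots v_\ell$ is
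$$t(v_0)^2\,a\,t(v_1)^2\,a\cdots a\,t(v_\ell)^2.$$

Consider an expression of length $b$ for either automaton. We turn it into a network that shadows $D$.

\smallskip\noindent\emph{The term.}
Simplify the expression so that $\emptyset$ does not occur, $\epsilon$ occurs only in the unary operation $G\mapsto\epsilon+G$, and no two unary operations are applied in succession. There are then at most $2b-1$ unary operations. Replace each $G^*$ by $\epsilon+\epsilon G^+\epsilon$. The resulting term has at most $7b$ leaves, counting those marked $\epsilon$. With links reading $\epsilon$, its digraph is an automaton for the same language.

Contract all links, and call the resulting classes of nodes \emph{junctions}. The contracted automaton also accepts the same language. This follows by induction on the simplified expression, with the additional invariant that the initial and final junctions are distinct, no arc enters the former, and no arc leaves the latter. The step for a star uses the fact that the contraction of $\epsilon G^+\epsilon$ accepts $G^*$. Any labeling of the junctions makes the term a network.

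\smallskip\noindent\emph{The labels.}
For each path $v_0\cdots v_\ell$ from $v_*$ to $v_*$ in $D$, fix an accepting path for its code in the uncontracted digraph. Each visit of this path to a node is a \emph{use} of the junction containing the node. A use splits the code as $xy$. Its \emph{index} $i$ is $|x|$ for the DFA, and the number of $a$'s in $x$ for the NFA.

In the original automaton, let $I$ be the set of states reached from $v_*$ on $x$, and let $O$ be the set of states from which $y$ leads to $v_*$. For the DFA we have $I=O=\{v_i\}$. For the NFA, one of the two copies of $t(v_i)$ lies wholly in $x$ or wholly in $y$, so (i) gives
$$I=\{v_i\}\quad\text{or}\quad O=\{v_i\}.$$
Moreover, $I$ consists of out-neighbors of $v_{i-1}$ if $i>0$, and equals $\{v_*\}$ if $i=0$. Similarly, $O$ consists of in-neighbors of $v_{i+1}$ if $i<\ell$, and equals $\{v_*\}$ if $i=\ell$.

For any two uses of the same junction, the set $I$ of one meets the set $O$ of the other, because the two paths can be spliced in the contracted automaton. We label a junction as follows; a junction with no uses receives any label.
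\begin{itemize}
\item Suppose some use has $|I|=1$ and some use has $|O|=1$. These singletons are the same set $\{v\}$, and every use then has $v_i=v$. We choose the label $v$.
\item Suppose no use has $|O|=1$. Then every use has $I=\{v_i\}$ and $i<\ell$, and there is an arc from the $v_i$ of any use to the $v_{i+1}$ of any use. By (ii), all uses have the same $v_i$, or all have the same $v_{i+1}$. We choose this common vertex.
\item Suppose no use has $|I|=1$. In the same way, all uses have the same $v_i$ or all have the same $v_{i-1}$, and we choose this vertex.
\end{itemize}
Grouping the nodes of each fixed accepting path by index shows that the network shadows $D$.

\smallskip\noindent\emph{The count.}
We have $N=n-O(1)$ and $h=\eta N+O(1)$, where $\eta=12(\ln K)/K<1/2$. Also $3e/\eta\le K$. Lemmas~\ref{lem:key} and~\ref{lem:shadow} give
$$7b\ge4^n\exp\bigl(-12(\ln K)^2n/K-o(n)\bigr).$$
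The result follows because $12/\ln4<9$.
\end{proof}

For $k\ge3$, take $K=\binom{k-1}{\lfloor(k-1)/2\rfloor}=\Theta(2^k/\sqrt k)$. Then $(\ln K)^2/K=O(k^{5/2}/2^k)$. The case $k=2$ is covered by taking $C$ large, so we obtain the lower bounds of Theorem~\ref{thm:main}.

\begin{corollary}
For alphabet sizes $k(n)\ge2$, we have $f_{k(n)}(n)\ge4^{n-o(n)}$ if and only if $k(n)\to\infty$. The same holds for $g_{k(n)}(n)$.
\end{corollary}
\begin{proof}
Both $f_k(n)$ and $g_k(n)$ are nondecreasing in $k$, since an added letter can be replaced by $\emptyset$ in an expression. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Analysis}\label{sec:analysis}

From now on $V$ and $h\ge1$ are arbitrary. We write $T-x$ for $T\setminus\{x\}$.

To argue inductively, we must allow runs that enter or leave a subnetwork while a schedule is in progress. A \emph{mode} is a set $\mu\subseteq\{\inn,\out\}$. A run in $F$ is a \emph{$\mu$-escape} if
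\begin{itemize}
\item it starts at the first time, or $\inn\in\mu$ and it starts at $\inn(F)$; and
\item it ends at the last time, or $\out\in\mu$ and it ends at $\out(F)$.
\end{itemize}
A schedule \emph{$\mu$-clears} $F$ if it admits no $\mu$-escape. We call $F$ \emph{$\mu$-easy for $T$} if some $T$-schedule $\mu$-clears it, and \emph{$\mu$-hard for $T$} otherwise. For the modes $\emptyset$, $\{\inn\}$, $\{\out\}$ and $\{\inn,\out\}$ we say \emph{hard}, \emph{in-hard}, \emph{out-hard} and \emph{through-hard}, and similarly for the other terms.

We use the following observations freely.
\begin{itemize}
\item Reversing arcs and time exchanges $\inn$ and $\out$.
\item If a schedule in-clears $F$, its last set omits the entry label of $F$. If it out-clears $F$, its first set omits the exit label. Otherwise a single pair would be an escape.
\item If $|T|\ge h+2$, a leaf $s\to t$ is cleared in every mode by the one-term schedule $T\setminus\{s,t\}$.
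\item An arc not belonging to a subnetwork $M$ can end in $M$ only at $\inn(M)$, and can start in $M$ only at $\out(M)$.
\end{itemize}

For schedules $\sigma$ and $\tau$, let $\sigma\circ\tau$ be their concatenation with one set inserted between them: the union of the last set of $\sigma$ and the first set of $\tau$. This is again a schedule.

\begin{lemma}\label{lem:slide}
Let $F=F_1F_2$ and $\inn\in\mu$. If $F_1$ is through-easy for $T$ and $F_2$ is $\mu$-easy for $T$, then $F$ is $\mu$-easy for $T$.
\end{lemma}
\begin{proof}
Let $\sigma$ $\mu$-clear $F_2$, and let $\tau$ through-clear $F_1$. Suppose $\sigma\circ\tau$ admits a $\mu$-escape in $F$. Identify $\inn(F)$ with $\inn(F_1)$ and $\out(F)$ with $\out(F_2)$, so that the escape consists of a part in $F_1$ followed by a part in $F_2$, either of which may be empty.

The run cannot be in $F_1$ at any time of $\tau$, since its portion in $F_1$ during $\tau$ would be a through-escape. Hence it has a part in $F_2$, which starts at the first time or at $\inn(F_2)$, and which does not start during $\tau$. The inserted set omits the entry label of $F_2$, since both neighboring sets do. So this part starts during $\sigma$. Its restriction to $\sigma$ is a $\mu$-escape in $F_2$, a contradiction.
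\end{proof}

Let $|Q|>h$, and consider the subgraph of $F$ induced by the nodes with labels in $Q$. A strong component of this subgraph is a \emph{$Q$-core} if every $Q$-schedule admits a run inside the component from the first time to the last. A component with only one label $x$ is not a core, as the one-term schedule $Q-x$ shows. Thus every core contains the arc of a leaf.

The next lemma says that to clear a network, it suffices to clear subnetworks that enclose its cores.

\begin{lemma}\label{lem:clear}
Let $F:s\to t$ and $|Q|>h$. Suppose every $Q$-core of $F$ lies in one of two subnetworks $M_1,M_2$, where
\begin{itemize}
\item the entry label of $M_1$ is not in $Q$, and $\sigma_1$ in-clears $M_1$;
\item the exit label of $M_2$ is not in $Q$, and $\sigma_2$ out-clears $M_2$.
\end{itemize}
Either or both of the pairs $(M_i,\sigma_i)$ may be absent. If $\inn\in\mu$, assume that $s$ occurs neither in $Q$ nor in $\sigma_2$. If $\out\in\mu$, assume that $t$ occurs neither in $Q$ nor in $\sigma_1$. Then there is a $Q$-schedule $\tau$ such that $\sigma_1\circ\tau\circ\sigma_2$ $\mu$-clears $F$.
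\end{lemma}
\begin{proof}
List the components that are not cores in topological order. For each, choose a $Q$-schedule admitting no run inside it from the first time to the last. Join these schedules in order with $\circ$ to obtain $\tau$. (If the list is empty, use the one-term schedule $Q$.) A run that lasts throughout $\tau$ must visit a core during $\tau$. Otherwise, by induction on $i$, it would be beyond the $i$th listed component at the end of the $i$th schedule, which is impossible for the last $i$.

By the assumptions on $s$ and $t$, any $\mu$-escape for $\sigma_1\circ\tau\circ\sigma_2$ lasts throughout $\tau$. So at some time of $\tau$ it is in $M_1$ or $M_2$; by symmetry, say $M_1$. Trace it back to its most recent visit to $\inn(M_1)$. If there is none, it has been in $M_1$ since the first time. The entry label of $M_1$ is absent from $Q$ and from the last set of $\sigma_1$, so in either case we arrive at a time of $\sigma_1$. The portion from there to the end of $\sigma_1$ uses only arcs of $M_1$. It is an in-escape in $M_1$, a contradiction.
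\end{proof}

In particular, when $|Q|>h$, a network is hard for $Q$ if and only if it has a $Q$-core.

\begin{lemma}\label{lem:minimal}
Let $|T|\ge h+2$ and $L:x\to y$.
\begin{enumerate}
\item[(a)] Suppose $L$ is in-hard for $T$, but no proper subnetwork is. Then either $L=F_1+F_2$ with both children hard for $T-x$, or $L=F_1F_2$ with $F_1$ through-hard for $T$ and $F_2$ hard for $T-x$.
\item[(b)] Suppose $L$ is out-hard for $T$, but no proper subnetwork is. Then either $L=F_1+F_2$ with both children hard for $T-y$, or $L=F_1F_2$ with $F_1$ hard for $T-y$ and $F_2$ through-hard for $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to prove (a). The network $L$ is not a leaf. Apply Lemma~\ref{lem:clear} to $L$ with $Q=T-x$, $\mu=\{\inn\}$ and $M_2$ absent. It shows that no child with entry label $x$ contains all the $Q$-cores of $L$. Hence $L$ is not an iteration. If $L$ is a sum, both children contain a $Q$-core. If $L$ is a product, $F_2$ contains a $Q$-core, and $F_1$ is through-hard by Lemma~\ref{lem:slide}.
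\end{proof}

For a leaf $\lambda$ of a subnetwork $M$, let $J_M(\lambda)$ be the set of all entry and exit labels of the subnetworks on the path from $M$ down to $\lambda$ in the term, including $M$ and $\lambda$.

\begin{lemma}\label{lem:prune}
Let $X$ be a $Q$-core of $F$, and let $Y=Y(X)$ be the smallest subnetwork containing all arcs of $X$. Then $Y$ is an iteration whose label is in $Q$. Moreover, there is a network $Y'$ that is hard for $Q$ and has no more subterms than $Y$, such that every leaf $\lambda$ of $Y'$ is a leaf of $Y$ lying in $X$, and $J_{Y'}(\lambda)=J_Y(\lambda)\subseteq Q$.
\end{lemma}
\begin{proof}
A strongly connected subgraph of a sum or product, if it has an arc, lies in one child. So $Y=G^+$, and by minimality $X$ contains the link $\out(G)\to\inn(G)$. The nodes of $X$ are therefore exactly those on paths in $G$ from $\inn(G)$ to $\out(G)$ with all labels in $Q$.

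Delete the subnetworks of $G$ that no such path visits. A surviving product or iteration keeps all its children, and a surviving sum keeps at least one. Replace each sum that lost a child by its other child. This turns $Y$ into a network $Y'$ with the stated leaves and label sets. Apart from its own entry and exit nodes, the digraph of $Y'$ is obtained from $X$ by contracting links. Runs in $X$ thus give runs in $Y'$, and $Y'$ is hard for $Q$.
\end{proof}

\section{Bounds on the number of tokens}\label{sec:tokens}

Our plan is based on the identity
$$4^N=\sum_{T\subseteq V}3^{|T|}.$$
For each $T$, we would like to find about $3^{|T|}$ leaves whose label set $J_M(\lambda)$, for a suitable $M$, is exactly $T$. The base $3$ is familiar from Parsons' three-branch argument for searching trees~\cite{Pa}. The sum over $T$ is what raises it to $4$.

Because a schedule always leaves $h$ labels free, a few labels of $T$ may have to be supplied separately. A \emph{token} is a pair $(\lambda,R)$, where $\lambda$ is a leaf and $R\subseteq V$ has at most $h+2$ elements. The token lies wherever its leaf does. Its \emph{span at $M$}, for a subnetwork $M$ containing $\lambda$, is $J_M(\lambda)\cup R$. It \emph{covers $T$ at $M$} if
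$$R\subseteq T\subseteq J_M(\lambda)\cup R.$$
Spans increase as $M$ moves up the term. In particular,
\begin{equation}
\text{a token has at most one span of each cardinality.}\label{eq:chain}
\end{equation}
Put $u(T)=3^{|T|-h-3}$.

\begin{theorem}\label{thm:tokens}
If $F$ is $\mu$-hard for $T$, then at least $(3-|\mu|)\,u(T)$ tokens cover $T$ at $F$.
\end{theorem}

Applying the theorem to the network $Y'$ of Lemma~\ref{lem:prune} gives the following consequence:
\begin{equation}
\text{every $Q$-core $X$ contains at least $3u(Q)$ tokens with span exactly $Q$ at $Y(X)$.}\label{eq:core}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tokens}]
We use induction on the number of subterms of $F:s\to t$, for all $T$ and $\mu$ together. We may therefore use \eqref{eq:core} whenever $Y(X)$ is a proper subnetwork of $F$.

If $|T|\le h+2$, then $3u(T)\le1$, and any token $(\lambda,T)$ suffices. So assume $|T|\ge h+3$. We may also assume that no proper subnetwork is $\mu$-hard for $T$, since otherwise induction finishes the proof.

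Suppose $\mu=\{\inn\}$. By Lemma~\ref{lem:minimal}, $F$ has two children, each through-hard for $T$ or hard for $T-s$. Since $3u(T-s)\ge u(T)$, induction gives at least $u(T)$ tokens in each child that cover $T$ at $F$. This settles $\mu=\{\inn\}$, and $\mu=\{\out\}$ is symmetric.

Suppose $\mu=\emptyset$. Then $F$ has a $T$-core $X$. As $Y(X)$ is hard for $T$, we have $F=Y(X)$.

Suppose $\mu=\{\inn,\out\}$. If $s=t$, Lemma~\ref{lem:clear} shows that $F$ has a $(T-s)$-core $X$. Here $Y(X)\ne F$, so \eqref{eq:core} supplies the required $u(T)$ tokens. If $s\notin T$, then $F$ is out-hard, and if $t\notin T$, then $F$ is in-hard; these modes have been settled.

Two situations remain:
\begin{enumerate}
\item[(A)] $\mu=\emptyset$ and $s=t\in T$;
\item[(B)] $\mu=\{\inn,\out\}$ and $s,t$ are distinct elements of $T$.
\end{enumerate}
We treat them together. Put
$$Q=T\setminus\{s,t\},\qquad T_1=Q\cup\{s\},\qquad T_2=Q\cup\{t\},\qquad u=u(T_1)=u(T_2)=3u(Q).$$
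Note that $|Q|>h$. Call a token \emph{good} if it covers $T$ at $F$. In both situations we need $3u$ good tokens. Suppose there are fewer.

Since $F$ is $\mu$-hard for $T$, Lemma~\ref{lem:clear} gives the following statement.
\begin{quote}
$(*)$ The $Q$-cores of $F$ cannot all be placed in subnetworks $M_1$ and $M_2$, where $M_1$ is in-easy for $T_1$ with entry label outside $Q$, and $M_2$ is out-easy for $T_2$ with exit label outside $Q$. Either or both of $M_1,M_2$ may be absent.
\end{quote}
In particular, $F$ has a $Q$-core. For each such core $X$ we have $Y(X)\ne F$, because $s\notin Q$. By \eqref{eq:core}, $X$ contains at least $u$ tokens with span $Q$ at $Y(X)$. We call these its \emph{core tokens}. They are good.

\smallskip\noindent\emph{Step 1: a common minimal subnetwork.}
The network $F$ is in-hard for $T_1$. In (A) this holds because $F$ is hard for $T=T_1$. In (B) it holds because no run for a $T_1$-schedule can visit $\out(F)$. Likewise, $F$ is out-hard for $T_2$.

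Choose a minimal subnetwork $L_1$ that is in-hard for $T_1$, and a minimal subnetwork $L_2$ that is out-hard for $T_2$. By Lemma~\ref{lem:minimal} and induction, $L_i$ has two children, each containing at least $u$ tokens that cover $T_i$ at $L_i$. These tokens are good. If $L_1\ne L_2$, then three of the four children are pairwise disjoint, giving $3u$ good tokens.

Hence $L_1=L_2$. Call this subnetwork $L:x\to y$, and call its children $F_1,F_2$. Each child contains at least $u$ and fewer than $2u$ good tokens, and fewer than $u$ good tokens lie outside $L$. Every proper subnetwork of $L$ is both in-easy for $T_1$ and out-easy for $T_2$.

\smallskip\noindent\emph{Step 2: $x=s$ or $y=t$.}
Put $S_1=T_1-x$ and $S_2=T_2-y$. By Lemma~\ref{lem:minimal}, $F_2$ is hard for $S_1$ and $F_1$ is hard for $S_2$. If $S_i=T_i$ for some $i$, induction gives $3u$ good tokens. So $|S_1|=|S_2|=|Q|$.

By \eqref{eq:core}, applied within the children, $F_2$ contains at least $u$ tokens having $S_1$ as a span, and $F_1$ contains at least $u$ tokens having $S_2$ as a span. All are good, because their spans at $F$ include $x,y,s,t$. If both $S_1$ and $S_2$ differ from $Q$, then by \eqref{eq:chain} none of them is a core token, and again there are $3u$ good tokens. So $x=s$ or $y=t$. By symmetry, assume $x=s$.

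\smallskip\noindent\emph{Step 3: locating the cores.}
Let $X$ be a $Q$-core of $F$. If $Y(X)$ is disjoint from $L$, its core tokens lie outside $L$. The same is true if $Y(X)$ contains $L$, since the span at $Y(X)$ of any token in $L$ includes $s\notin Q$. There are too few good tokens outside $L$ for either possibility. Thus $Y(X)$ lies in $F_1$ or in $F_2$.

The entry label of $F_1$ is $s$ and the exit label of $F_2$ is $y$. If $y=t$, then $M_1=F_1$ and $M_2=F_2$ contradict $(*)$. So $y\ne t$, and $S_2\ne Q$.

Now $F_1$ contains no $Q$-core: its core tokens, together with the tokens of span $S_2$, would give $2u$ good tokens in $F_1$. Distinct cores have disjoint sets of tokens, so $F_2$ contains at most one. Therefore $F$ has exactly one $Q$-core $X$, and $Y(X)$ lies in $F_2$.

\smallskip\noindent\emph{Step 4: enclosing the remaining core.}
If $L$ is a sum, then $F_2$ has entry label $s$, and $M_1=F_2$ contradicts $(*)$. So $L$ is a product. By Lemma~\ref{lem:minimal}(b), $F_2$ is through-hard for $T_2$, and by induction at least $u$ tokens cover $T_2$ at $F_2$. They are good. Since $F_2$ has fewer than $2u$ good tokens, one of them is a core token.

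The span of this token omits $t$ at $Y(X)$ but includes $t$ at $F_2$. Hence some subnetwork $M$ of $F_2$ contains $Y(X)$ and has $t$ as its entry or exit label. As a proper subnetwork of $L$, it is in-easy for $T_1$ and out-easy for $T_2$. Since $t\notin Q$, it can serve as $M_1$ or as $M_2$. This contradicts $(*)$ and completes the induction.
\end{proof}

\section{Near-optimality revisited}\label{sec:revisited}

We can now sum over all sets of labels, supplying the step that was postponed in Section~\ref{sec:opt}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $F$ be hard for $V$, with $b$ leaves. For every $T\subseteq V$ with $|T|>h$, the network $F$ is hard for $T$, and so it has a $T$-core. By \eqref{eq:core}, at least $3^{|T|-h-2}$ tokens have $T$ as a span. By \eqref{eq:chain}, a token is counted for at most $N$ sets $T$. Therefore
$$N\,b\sum_{i\le h+2}\binom Ni\ \ge\ 3^{-h-2}\sum_{\substack{T\subseteq V\\|T|>h}}3^{|T|}.$$

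Form a random subset of $V$ by keeping each element independently with probability $3/4$. It equals a given $T$ with probability $3^{|T|}/4^N$. By Markov's inequality applied to its complement, it has more than $N/2>h$ elements with probability at least $1/2$. The sum on the right is thus at least $4^N/2$.

Since $h+2\le N$, the sum on the left is at most $(eN/(h+2))^{h+2}$. We conclude that
$$b\ge\frac{4^N}{2N}\left(\frac{h+2}{3eN}\right)^{h+2}.$$
This proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
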